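\documentclass[11pt, leqno]{article}

\usepackage{amsmath, amssymb, amsthm, mathtools, centernot, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\lr}[3]{#2\xleftrightarrow{#1} #3}
\newcommand{\nlr}[3]{#2\centernot{\xleftrightarrow{#1}} #3}

\title{A short proof of sharpness for Gaussian percolation in all dimensions}
\author{Claude}
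\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Severo's sharpness theorem for the excursion sets of a continuous Gaussian field $q\star W$ on $\R^d$, where $q$ is non-negative, symmetric and decays with an exponent $\beta>d$. Below the critical level connection probabilities decay exponentially; above it there is percolation in slabs, and disconnection has a surface-order cost. The proof rests on one inequality, obtained in a few lines from FKG and Gaussian isoperimetry, which bounds the probability that a box is pivotal by the effect of a local sprinkling. This inequality sandwiches the model stochastically between two nearby levels of a finite-range lattice model, and it also leads to a direct proof of sharpness for the latter. No earlier sharpness theorem is used, not even for Bernoulli percolation.
\end{abstract}

\section{Introduction}\label{sec:intro}

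Away from its critical point, Bernoulli percolation on $\Z^d$ is governed by two theorems: exponential decay in the subcritical phase \cite{Men86,AB87} and percolation in slabs in the supercritical phase \cite{GM90}. For excursion sets of smooth Gaussian fields, such as the Bargmann--Fock field, sharpness was first obtained in the plane \cite{RV20,MV20}, and then in every dimension by Severo \cite{Sev22}. The purpose of this paper is to give a simpler and self-contained proof of Severo's theorem.

The proof in \cite{Sev22} has two parts. The first compares the field with a finite-range lattice model, by exchanging one for the other box by box while raising the level slightly. Its main difficulty is to show that this sprinkling pays for the event that the exchanged box is pivotal. This is done by a surgery on clusters in four steps, including a Cameron--Martin shift along a path. The surgery may fail, so it is iterated in nearby boxes, and it applies only to certain connection events. The second part is sharpness of the lattice model. It is quoted from \cite[Section 6]{DGRS23}, which in turn adapts \cite{DRT19a} and \cite{GM90}.

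We keep the box-by-box interpolation of \cite{Sev22,DGRS23} and remove the surgery. Let $A$ be any increasing event, and let $a$ be its conditional probability given the white noise far from a box. By FKG, the box is pivotal with conditional probability at most $\min\{a,1-a\}$ times the cost of making the box entirely open or entirely closed. By Gaussian isoperimetry, sprinkling by $s$ near the box raises $a$ by at least a constant times $s\min\{a,1-a\}$. These two facts give Lemma~\ref{lem:piv}, in which no geometry appears. The same lemma shortens the second part. Below criticality it serves as Russo's formula. Above criticality it lets us open and close whole boxes independently of the field, after which the Grimmett--Marstrand construction needs only one move per renormalized edge.

Several ingredients come from elsewhere. Gaussian isoperimetry was used as a substitute for Russo's formula by Dewan and Muirhead \cite{DM23}, who bounded resampling influences by the derivative in the level and deduced subcritical sharpness for compactly supported $q$. Lemma~\ref{lem:piv} is a non-infinitesimal variant of their inequality, combined with FKG so as to control pivotal boxes. Section~\ref{sec:sub} is the argument of \cite{DRT19a,DM23}. Section~\ref{sec:super} is a streamlined form of the dynamic renormalization of \cite{GM90}. As in the recent work of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST26} on Bernoulli percolation, it takes seeds from an independent layer and counts contacts through a generating function. Let us also mention Muirhead's proof \cite{Mui24} of subcritical sharpness, which needs no interpolation and allows strong correlations. It requires a finite-range decomposition, which the Bargmann--Fock field lacks, and it does not treat slabs or disconnection. To our knowledge, \cite{Sev22} contains the only earlier proof of the full theorem.

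\subsection{Gaussian percolation and sharp phase transition}

Let $d\geq2$, and let $f$ be a continuous, centered, stationary Gaussian field on $\R^d$ with covariance $\kappa(x):=\E[f(0)f(x)]$. A set \emph{percolates in $D$} if its intersection with $D$ has an unbounded connected component; we omit $D$ when it is the whole space. Set
\[
\cE(\ell):=\{x\in\R^d:~f(x)\geq-\ell\},\qquad \ell_c:=\sup\{\ell\in\R:~\P[\cE(\ell)\text{ percolates}]=0\}.
\]

\begin{assumption}\label{assump}
There is a non-zero function $q\in L^2(\R^d)$ such that
\begin{enumerate}[(i)]
\item $\kappa$ is the convolution $q\star q$,
\item $|q(x)|\leq C|x|^{-\beta}$ for $|x|\geq1$, with some $\beta>d$ and $C<\infty$,
\item $q\in C^1(\R^d)$ and $|\nabla q|\in L^2(\R^d)$,
\item permuting the coordinates or changing their signs preserves $q$,
\item $q\geq0$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite{Sev22} imply these, apart from the case $q=0$, where there is nothing to prove. Write $B_R:=[-R,R]^d$. The event $\{\lr{\mathcal L}{S}{S'}\}$ means that $\mathcal L$ contains a path from $S$ to $S'$, and $\{\lr{\mathcal L}{S}{\infty}\}$ means that an unbounded component of $\mathcal L$ meets $S$.

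\begin{theorem}[Sharp phase transition]\label{thm:main}
Let $f$ satisfy Assumption~\ref{assump}.
\begin{itemize}
\item If $\ell<\ell_c$, there is $c=c(\ell)>0$ such that
\begin{equation}\label{eq:sub}
\P[\lr{\cE(\ell)}{B_1}{B_R^{\mathsf c}}]\leq e^{-cR}\qquad\text{for all }R\geq2.
\end{equation}
\item If $\ell>\ell_c$, there are $M=M(\ell)>0$ and $c=c(\ell)>0$ such that $\cE(\ell)$ almost surely percolates in $\R^2\times[0,M]^{d-2}$ and
\begin{equation}\label{eq:super}
\P[\nlr{\cE(\ell)}{B_R}{\infty}]\leq e^{-cR^{d-1}}\qquad\text{for all }R\geq1.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Global comparison}

By (i) and (iv) we may take $f=q\star W$, where $W$ is white noise on $\R^d$. Throughout, $N$ belongs to $\{3,9,27,\dots\}$ and is large enough that $q1_{B_N}\neq0$. Let $\varepsilon_N:=N^{-d}$ and $\LL_N:=\varepsilon_N\Z^d$. The \emph{cell} of a site $x\in\LL_N$ is $\square_x:=x+[-\frac{\varepsilon_N}2,\frac{\varepsilon_N}2)^d$. Since $3^d$ is odd, each cell of $\LL_N$ is a union of cells of $\LL_{3N}$. Define
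\[
f_N(y):=\big((q1_{B_N})\star W\big)(x)\quad\text{for }y\in\square_x,\qquad \omega_N(\ell):=\{x\in\LL_N:~f_N(x)\geq-\ell\}.
\]
Two sites are \emph{adjacent} if the closures of their cells meet. Paths and clusters of sites always refer to this adjacency. The following statement is proved in Section~\ref{sec:finite}.

\begin{theorem}[Finite-range model]\label{thm:finite}
Fix $N$ and $\ell<\ell'$.
\begin{enumerate}[(a)]
\item If $\omega_N(\ell')$ almost surely does not percolate, then $\P[\lr{\omega_N(\ell)}{0}{B_R^{\mathsf c}}]\leq e^{-cR}$ for some $c>0$ and all large $R$.
\item If $\omega_N(\ell)$ percolates with positive probability, then $\omega_N(\ell')$ almost surely percolates in $\R^2\times[-M,M]^{d-2}$ for some $M$, and $\P[\nlr{\omega_N(\ell')}{B_R}{\infty}]\leq e^{-cR^{d-1}}$ for some $c>0$ and all large $R$.
\end{enumerate}
\end{theorem}

To compare $\omega_N$ with $\cE$, we discretize the latter from inside and from outside:
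\[
\cE_N^-(\ell):=\{x\in\LL_N:~\inf_{\square_x}f\geq-\ell\},\qquad \cE_N^+(\ell):=\{x\in\LL_N:~\sup_{\square_x}f\geq-\ell\}.
\]
For random subsets of a lattice, $\omega\preceq\omega'$ means that $\P[\omega\in A]\leq\P[\omega'\in A]$ for every increasing event $A$ that is \emph{local}, i.e.\ depends on finitely many sites. By Strassen's theorem \cite{Str65}, this is equivalent to the existence of a coupling with $\omega\subset\omega'$.

\begin{theorem}[Stochastic domination]\label{thm:dom}
For every $\ell_0,s>0$, every sufficiently large $N$ and every $\ell\in[-\ell_0,\ell_0]$,
\[
\omega_N(\ell-s)~\preceq~\cE_N^-(\ell)~\subset~\cE_N^+(\ell)~\preceq~\omega_N(\ell+s).
\]
\end{theorem}

\begin{remark}
The comparison in \cite{Sev22} covers certain connection events, and that paper asks whether it extends to all increasing events. Theorem~\ref{thm:dom} is such an extension, for a slightly different approximation: ours has a sharp cutoff and no added noise.
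\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cE(\ell)$ is closed, the polygonal line through a path of $\cE_N^-(\ell)$ lies in $\cE(\ell)$. Conversely, the cells met by a connected subset of $\cE(\ell)$ form a connected subset of $\cE_N^+(\ell)$. In each case below, $N$ is large enough for Theorem~\ref{thm:dom} to apply with the chosen $s$ and $\ell_0=|\ell|+3s$.

Let $\ell<\ell_c$ and choose $s>0$ with $\ell+3s<\ell_c$. Then $\omega_N(\ell+2s)\preceq\cE_N^-(\ell+3s)$ does not percolate. Theorem~\ref{thm:finite}(a) gives exponential decay for $\omega_N(\ell+s)$, hence for $\cE_N^+(\ell)$. A union bound over the cells meeting $B_1$ yields \eqref{eq:sub} for large $R$. For every $R\geq2$ the probability in \eqref{eq:sub} is at most $\P[\omega_N(\ell+s)\cap B_2\neq\emptyset]$, which is less than $1$ by Theorem~\ref{thm:fkg} below. Decreasing $c$ thus covers all $R\geq2$.

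Let $\ell>\ell_c$ and choose $s>0$ with $\ell-3s>\ell_c$. Then $\omega_N(\ell-2s)\succeq\cE_N^+(\ell-3s)$ percolates with positive probability. The conclusions of Theorem~\ref{thm:finite}(b) hold for $\omega_N(\ell-s)$, hence for $\cE_N^-(\ell)$ and for $\cE(\ell)$. By stationarity we may translate the slab. Stationarity also gives $\P[\lr{\cE(\ell)}{B_1}{\infty}]>0$, so decreasing $c$ extends \eqref{eq:super} to all $R\geq1$.
\end{proof}

\subsection{Open questions}

We do not address two other questions raised in \cite{Sev22}. The first is local uniqueness of large clusters. This event is not monotone, so Theorem~\ref{thm:dom} does not transfer it. The second is the range $d/2<\beta\leq d$, in which truncation errors are no longer rare enough to compensate for the cost of opening a whole box.

\paragraph{Notation.}
We write $S+S'$ for the set of sums, and $W(\phi):=\int\phi\,dW$ for $\phi\in L^2(\R^d)$. Constants $c,C\in(0,\infty)$ may vary between occurrences, while numbered constants are fixed. In Sections~\ref{sec:tools} and \ref{sec:interp} they depend only on $d$, $q$ and $\beta$.

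\section{Local comparison and classical inequalities}\label{sec:tools}

Decreasing $\beta$ if necessary, we assume that $d<\beta\leq 3d/2$, and we set $s_N:=N^{-(\beta-d)/2}$.

\begin{proposition}[Local comparison]\label{prop:local}
For every $y\in\R^d$ and every $N$,
\begin{equation}\label{eq:local}
\P\big[|f_N(y)-f_{3N}(y)|>s_N\big]\leq2e^{-cN^\beta}.
\end{equation}
Moreover, for every $R$, $\sup_{B_R}|f_N-f|\to0$ in probability as $N\to\infty$.
\end{proposition}

\begin{proof}
For $y\in\square_x$, the standard deviation of $f(y)-f_N(y)$ is at most
\[
|y-x|\,\|\nabla q\|_2+\|q1_{B_N^{\mathsf c}}\|_2\leq CN^{-d}+CN^{d/2-\beta}\leq Cs_NN^{-\beta/2}.
\]
The Gaussian tail bound gives \eqref{eq:local}. With a union bound over polynomially many sites, it also shows that $|f_N-f|\leq s_N$ on $\LL_N\cap B_{R+1}$ with probability tending to $1$. The last claim follows because $f$ is uniformly continuous on $B_{R+1}$.
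\end{proof}

We shall use three general inequalities.

\begin{theorem}[FKG inequality, \cite{Pit82}]\label{thm:fkg}
If all covariances of a finite Gaussian vector are non-negative, then any two increasing events of this vector are non-negatively correlated, and so are any two decreasing events.
\end{theorem}

\begin{theorem}[Gaussian isoperimetry, \cite{Bor75,ST74}]\label{thm:iso}
Let $E,E'\subset\R^n$ be Borel sets with standard Gaussian measures $a,b$, and let $\lambda\geq0$. If $E'$ contains every closed Euclidean ball of radius $\lambda$ centered in $E$, then $b\geq\Phi(\Phi^{-1}(a)+\lambda)$, where $\Phi$ is the standard normal distribution function.
\end{theorem}

Since $\Phi'\geq c\,\Phi(1-\Phi)$, the derivative of $\log\frac{\Phi}{1-\Phi}$ is at least $c$. Hence $a(1-b)\leq e^{-c\lambda}b(1-a)$ in Theorem~\ref{thm:iso}, and
\begin{equation}\label{eq:iso}
b-a=b(1-a)-a(1-b)\geq(1-e^{-c\lambda})\,a(1-a).
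\end{equation}

\begin{theorem}[OSSS inequality, \cite{OSSS05}; see \cite{DRT19b} for general product spaces]\label{thm:osss}
Let $E$ be an event depending on finitely many independent random variables $(W_z)$. Suppose that an algorithm decides $E$ by querying these variables one at a time, each query being chosen according to the earlier answers. Then
\[
\P[E](1-\P[E])\leq\sum_z\P[W_z\text{ is queried}]\;\P[\text{resampling $W_z$ independently changes }1_E].
\]
\end{theorem}

\section{Interpolation scheme}\label{sec:interp}

We obtain Theorem~\ref{thm:dom} by comparing consecutive scales. Let $C_0:=1+25^d$.

\begin{proposition}\label{prop:step}
For every $\ell_0>0$ there is $N_0(\ell_0)$ with the following property. If $N\geq N_0(\ell_0)$, $|\ell|\leq\ell_0$, and $(g,g')$ is either $(f_N,f_{3N})$ or $(f_{3N},f_N)$, then, as subsets of $\LL_{3N}$,
\[
\{g+\ell\geq0\}\preceq\{g'+\ell+C_0s_N\geq0\}.
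\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Take $N\geq N_0(\ell_0+s)$ so large that $C_0\sum_{i\geq0}s_{3^iN}\leq s/2$, and let $N'>N$ be a power of $3$. As cells are nested, the dominations of Proposition~\ref{prop:step} remain valid on finer lattices. Chaining them gives, on $\LL_{N'}$,
\[
\{f_N+\ell-s\geq0\}\preceq\{f_{N'}+\ell-\tfrac s2\geq0\},\qquad \{f_{N'}+\ell+\tfrac s2\geq0\}\preceq\{f_N+\ell+s\geq0\}.
\]
To the first relation apply the increasing map that records which cells of $\LL_N$ a configuration fills. To the second apply the one that records which cells it meets. For a local increasing event $A$ on $\LL_N$, we obtain
\[
\P[\omega_N(\ell-s)\in A]\leq\P[\cE_N^-(\ell)\in A]+\pi_{N'},\qquad \P[\cE_N^+(\ell)\in A]\leq\P[\omega_N(\ell+s)\in A]+\pi_{N'},
\]
where $\pi_{N'}$ is the probability that $|f_{N'}-f|>s/2$ somewhere in the cells on which $A$ depends. By Proposition~\ref{prop:local}, $\pi_{N'}\to0$ as $N'\to\infty$.
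\end{proof}

We now state the key inequality. For a random function $X$ on a lattice $V\subset\R^d$, we abbreviate $\{x\in V:X(x)\geq0\}\in A$ to $X\in A$. Given a local increasing event $A$ and a finite set $Q\subset V$, define
\begin{align*}
\Piv(X,Q)&:=\big\{\{X\geq0\}\cup Q\in A,~\{X\geq0\}\setminus Q\notin A\big\},\\
p(X,Q)&:=\min\big\{\P[X\geq0\text{ on }Q],~\P[X<0\text{ on }Q]\big\}.
\end{align*}
The event $\Piv(X,Q)$ depends only on the values of $X$ outside $Q$.

\begin{lemma}[Sprinkling pays for pivotality]\label{lem:piv}
There is $c_0>0$ such that the following holds for every $r>0$. Let $X(x)=W(\phi_x)+\mu(x)$ for $x\in V$, where $\mu$ is deterministic and each $\phi_x$ is non-negative, is supported in $x+B_r$ and satisfies $\|\phi_x\|_2\leq\|q\|_2$. Then for every local increasing event $A$, every finite $Q\subset V$ and every $s\in[0,1]$,
\[
\P[X+s1_{Q+B_{2r}}\in A]-\P[X\in A]~\geq~c_0\,s\,p(X,Q)\,\P[\Piv(X,Q)].
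\]
\end{lemma}

We first deduce the proposition and then prove the lemma.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $V:=\LL_{3N}$ and $r:=3N$. For $x\in V$, both $g(x)$ and $g'(x)$ are of the form $W(\phi_x)$ with $\phi_x$ as in Lemma~\ref{lem:piv}, and with $\int\phi_x\geq\int_{B_N}q\geq c$. Fix a local increasing event $A$. Cover the sites on which it depends by distinct boxes $Q_1,\dots,Q_n$ of the form $V\cap(z+[0,N)^d)$ with $z\in N\Z^d$, and let $Q_j':=V\cap(Q_j+B_{2r})$. Starting from $X_0:=g+\ell$, we alternately exchange the field in one box and sprinkle around that box:
\[
Y_j:=X_{j-1}+(g'-g+s_N)1_{Q_j},\qquad X_j:=Y_j+s_N1_{Q_j'+B_{2r}}.
\]
A site belongs to at most $25^d$ of the sets $Q_j'+B_{2r}$, so $X_n\leq g'+\ell+C_0s_N$ on $\bigcup_jQ_j$. It is therefore enough to show that $\P[X_{j-1}\in A]\leq\P[X_j\in A]$ for each $j$.

\medskip
\textbf{Step 1:} \textit{The loss from the exchange.} Let $E_j$ be the event that $g-g'>s_N$ somewhere in $Q_j$. If $X_{j-1}\in A$ and $Y_j\notin A$, then both $E_j$ and $\Piv(Y_j,Q_j')$ occur. The first event depends on the noise inside $Q_j+B_r$ and the second on the noise outside, so they are independent. As $|Q_j|\leq N^C$, \eqref{eq:local} gives
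\begin{equation}\label{eq:loss}
\P[X_{j-1}\in A]-\P[Y_j\in A]\leq2N^Ce^{-cN^\beta}\,\P[\Piv(Y_j,Q_j')].
\end{equation}

\textbf{Step 2:} \textit{The gain from sprinkling.} Write $Y_j(x)=W(\phi_x)+\mu(x)$, where $|\mu|\leq\ell_0+C_0$. Let $v\leq CN^d$ be the volume of $Q_j'+B_r$, and consider the standard normal variable $\xi:=v^{-1/2}W(1_{Q_j'+B_r})$. For $x\in Q_j'$,
\[
W(\phi_x)=\xi\,v^{-1/2}\textstyle\int\phi_x+Y^\perp(x),
\]
where $Y^\perp$ is a centered Gaussian vector, independent of $\xi$, with variances at most $\|q\|_2^2$. Since $|Q_j'|\leq N^C$, we have $\max_{Q_j'}|Y^\perp|\leq C\sqrt{\log N}$ with probability at least $1/2$. If in addition $\pm\xi\geq C'\sqrt{N^d\log N}$ for a large constant $C'$, then $\pm Y_j>0$ on $Q_j'$, provided $N$ is large in terms of $\ell_0$. Thus $p(Y_j,Q_j')\geq e^{-CN^d\log N}$, and Lemma~\ref{lem:piv} gives
\begin{equation}\label{eq:gain}
\P[X_j\in A]-\P[Y_j\in A]\geq c_0\,s_N\,e^{-CN^d\log N}\,\P[\Piv(Y_j,Q_j')].
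\end{equation}
Because $\beta>d$, the coefficient in \eqref{eq:gain} exceeds the one in \eqref{eq:loss} for large $N$, whatever $A$ and $j$ are.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:piv}]
Only finitely many sites are involved. Write $X=X^{\rm in}+X^{\rm out}$ with $X^{\rm in}(x):=W(\phi_x1_{Q+B_r})$. The two summands are independent, $X^{\rm in}$ vanishes outside $Q+B_{2r}$, and $X^{\rm out}$ is deterministic on $Q$. Let $\P'$ denote probability conditionally on $X^{\rm out}$, and set
\[
a:=\P'[X\in A],\qquad b:=\P'[X+s1_{Q+B_{2r}}\in A].
\]
Under $\P'$ the vector $X$ is Gaussian with non-negative covariances, and its law on $Q$ is the same as under $\P$. Theorem~\ref{thm:fkg} gives
\begin{align*}
a&\geq\P[X\geq0\text{ on }Q]\;\P'[\{X\geq0\}\cup Q\in A],\\
1-a&\geq\P[X<0\text{ on }Q]\;\P'[\{X\geq0\}\setminus Q\notin A].
\end{align*}
Consequently
\begin{equation}\label{eq:fkgpiv}
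2a(1-a)\geq\min\{a,1-a\}\geq p(X,Q)\,\P'[\Piv(X,Q)].
\end{equation}
Now represent $X^{\rm in}$ as $L\xi$, with $\xi$ a standard Gaussian vector. The rows of the matrix $L$ have norm at most $\|q\|_2$, and those indexed by sites outside $Q+B_{2r}$ vanish. Moving $\xi$ by a distance of at most $s/\|q\|_2$ therefore changes $X$ pointwise by at most $s1_{Q+B_{2r}}$. Since $A$ is increasing, \eqref{eq:iso} applies with $\lambda=s/\|q\|_2$ and gives $b-a\geq cs\,a(1-a)$. Combine this with \eqref{eq:fkgpiv} and take expectations.
\end{proof}

\section{Sharpness of the finite-range model}\label{sec:finite}

It remains to prove Theorem~\ref{thm:finite}. From now on $N$, $\ell$ and $\ell'$ are fixed, constants may depend on them, and $s:=(\ell'-\ell)/3$. Rescale space so that $\LL_N$ becomes $\Z^d$. Two sites are then adjacent when they are at $\ell^\infty$-distance $1$. With the white noise rescaled accordingly, $f_N(x)=W(\phi(x-\cdot))$, where $\phi$ is non-zero, non-negative, symmetric as in (iv), supported in $B_r$ for an integer $r$, and $\|\phi\|_2\leq\|q\|_2$. Write $\omega(t):=\omega_N(t)$, $\Lambda_n:=B_n\cap\Z^d$ and $\partial\Lambda_n:=\Lambda_n\setminus\Lambda_{n-1}$. By Theorem~\ref{thm:fkg}, for every bounded $\mu$ and finite $Q$,
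\begin{equation}\label{eq:p}
p(f_N+\mu,Q)\geq\P\big[f_N(0)>\sup|\mu|\big]^{|Q|}>0.
\end{equation}

\subsection{Subcritical phase}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
For $n\geq1$ let $A$ be the event that $0$ is connected to $\partial\Lambda_n$, and for $t\in[\ell,\ell']$ let $\theta_n(t):=\P[\omega(t)\in A]$. Set $\theta_0:=1$ and $\bar\theta_n:=\frac1n\sum_{k=0}^{n-1}\theta_k$. Both $\theta_n$ and $\bar\theta_n$ are non-increasing in $n$ and non-decreasing in $t$.

\medskip
\textbf{Step 1:} \textit{A differential inequality.} Distinct translates of $\phi$ are linearly independent, as one sees from their Fourier transforms. Hence $(f_N(x))_{x\in\Lambda_n}$ has a Gaussian density, and $\mu\mapsto\P[f_N+\mu\in A]$ is a smooth function of finitely many variables. Apply Lemma~\ref{lem:piv} with $Q=z+\Lambda_r$, let the sprinkling tend to $0$, and sum over $z\in\Z^d$. In view of \eqref{eq:p},
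\begin{equation}\label{eq:russo}
\sum_z\P[\Piv(f_N+t,z+\Lambda_r)]\leq C\theta_n'(t).
\end{equation}

Let $W_z$ be the noise in the cell of $z$. Then $f_N(x)$ is a function of $(W_z)_{z\in x+\Lambda_r}$, so resampling $W_z$ can change whether $A$ occurs only on $\Piv(f_N+t,z+\Lambda_r)$. For $1\leq k\leq n$, the following algorithm decides $A$. Inspect the sites of $\partial\Lambda_k$, and then keep inspecting the sites of $\Lambda_n$ adjacent to a site already known to be connected to $\partial\Lambda_k$. To inspect $x$, query $(W_z)_{z\in x+\Lambda_r}$. The variable $W_z$ is queried only if some $x\in z+\Lambda_{r+1}$ lies on $\partial\Lambda_k$ or is connected to it. For a given $x$, this has probability at most $\theta_{|k-|x|_\infty|}(t)$, whose average over $k$ is at most $2\bar\theta_n(t)$. Averaging Theorem~\ref{thm:osss} over $k$ and using \eqref{eq:russo}, we get $\theta_n(1-\theta_n)\leq C\bar\theta_n\theta_n'$.

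Since $1-\theta_n\geq\P[0\notin\omega(\ell')]>0$, this gives $(\log\theta_n)'\geq c/\bar\theta_n$. By integration,
\begin{equation}\label{eq:integrated}
\theta_n(t-\lambda)\leq\exp\big(-c\lambda/\bar\theta_n(t)\big)\qquad\text{whenever }\ell\leq t-\lambda\leq t\leq\ell'.
\end{equation}

\textbf{Step 2:} \textit{Bootstrap.} If $\bar\theta_n(t)\leq\rho$ with $\rho$ small enough and $t-\sqrt\rho\geq\ell$, then \eqref{eq:integrated} gives
\[
\bar\theta_{4n}(t-\sqrt\rho)\leq\tfrac14\bar\theta_n(t)+\theta_n(t-\sqrt\rho)\leq\rho/4+e^{-c/\sqrt\rho}\leq\rho/2.
\]
By hypothesis $\bar\theta_n(\ell')\to0$. We may thus iterate this bound from $t=\ell'$, with an initial $\rho$ so small that $\sum_{i\geq0}\sqrt{2^{-i}\rho}\leq s$. This yields $\bar\theta_n(\ell'-s)\leq Cn^{-1/2}$ for all $n$. By \eqref{eq:integrated}, $\theta_n(\ell'-2s)\leq e^{-c\sqrt n}$, and so $\bar\theta_n(\ell'-2s)\leq C/n$. One more use of \eqref{eq:integrated} gives $\theta_n(\ell)\leq e^{-cn}$.
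\end{proof}

\subsection{Supercritical phase}\label{sec:super}

A \emph{Bernoulli set} is a random set that contains each site independently of the others. The Bernoulli sets introduced below are independent of $W$ and of each other. We first show that a change of level pays for opening or closing independent boxes.

\begin{lemma}[Independent boxes]\label{lem:boxes}
For every $t\in\R$ and every integer $K\geq0$ there is $\delta_0(t,K)>0$ such that, if the Bernoulli set $\eta$ contains each site with probability at most $\delta_0(t,K)$, then
\[
\omega(t)\cup(\eta+\Lambda_K)\preceq\omega(t+s)\qquad\text{and}\qquad\omega(t-s)\preceq\omega(t)\setminus(\eta+\Lambda_K).
\]
\end{lemma}

\begin{proof}
Let $\lambda:=\min\{s,1\}/|\Lambda_{K+2r}|$, and let $X=f_N+\mu$ with $t\leq\mu\leq t+s$. Opening $z+\Lambda_K$ with probability at most $\delta_0$ raises the probability of a local increasing event by at most $\delta_0\P[\Piv(X,z+\Lambda_K)]$. By Lemma~\ref{lem:piv} and \eqref{eq:p}, adding $\lambda1_{z+\Lambda_{K+2r}}$ to $X$ raises it by at least as much, provided $\delta_0$ is small in terms of $t$ and $K$. This holds for every local increasing event, and hence also conditionally on the boxes opened by the other sites of $\eta$. We may therefore trade the finitely many relevant sites of $\eta$ for such shifts, one at a time. The shifts add up to at most $s$ at every site, which proves the first relation. The second follows by taking complements, because $\Z^d\setminus\omega(t)$ has the law of $\omega(-t)$.
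\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(b)]
We grow a cluster in $\omega:=\omega(\ell+s)$ with the help of two kinds of independent boxes. \emph{Bridges}, of radius $K:=2r+1$, cross the region affected by earlier exploration. \emph{Seeds}, of a large radius $m$, serve as starting points for the next move.

The constants are chosen in the following order. Let $J:=2d\,9^d$ and take $\delta\in(0,\frac12]$ with $J\delta\leq\delta_0(\ell+s,K)$. Define $\alpha\in(0,1]$ by $\delta^\alpha=1-\delta$, and let $\rho:=10^{-1/\alpha}$. Being stationary and of finite range, $\omega(\ell)$ is ergodic, so it percolates almost surely. We can thus choose $m$, then $\delta'\in(0,1)$, and then $n>\max\{m,K\}$ such that
\begin{equation}\label{eq:constants}
\P[\nlr{\omega(\ell)}{\Lambda_m}{\infty}]\leq\tfrac12\rho^{d2^d},\qquad J\delta'\leq\delta_0(\ell+2s,m),\qquad(1-\delta')^n\leq\tfrac12\rho^{d2^d}.
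\end{equation}

The renormalized lattice is $\Z^d$ with its usual nearest-neighbor edges. For each such edge $e=\{u,v\}$, let $\eta_e$ and $\eta_e'$ be Bernoulli subsets of $D_e:=\{nu,nv\}+\Lambda_{4n}$ with densities $\delta$ and $\delta'$, and set
\[
S_e:=(\eta_e+\Lambda_K)\cup(\eta_e'+\Lambda_m).
\]
A site lies in at most $J$ of the sets $D_e$, so two applications of Lemma~\ref{lem:boxes} give
\begin{equation}\label{eq:star}
\omega^*:=\omega\cup\bigcup_eS_e~\preceq~\omega(\ell').
\end{equation}
Say that a set of sites \emph{reaches} the vertex $u$ if it contains $y+\Lambda_m$ for some $y\in nu+\Lambda_{2n}$.

\medskip
\textbf{Step 1:} \textit{From one seed to the next.} We claim that for every edge $e=\{u,v\}$ and every $y\in nu+\Lambda_{2n}$,
\begin{equation}\label{eq:move}
\P[\nlr{\omega(\ell)\cap D_e}{y+\Lambda_m}{T}]\leq\rho,\qquad\text{where }T:=\eta_e'\cap(nv+\Lambda_{2n}).
\end{equation}
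Let $F$ range over the $d2^d$ images of $\{n,\dots,2n\}\times\{0,\dots,2n\}^{d-1}$ under permutations and sign changes of the coordinates. These sets cover $\Lambda_{2n}\setminus\Lambda_{n-1}$. Note that $y+\Lambda_{2n}\subset D_e$, and let $E_F$ be the event that no path of $\omega(\ell)\cap(y+\Lambda_{2n})$ joins $y+\Lambda_m$ to $\eta_e'\cap(y+F)$. An unbounded path from $y+\Lambda_m$ visits at least $n$ distinct sites of $y+(\Lambda_{2n}\setminus\Lambda_{n-1})$ before leaving $y+\Lambda_{2n}$. Hence $\P[\bigcap_FE_F]\leq\rho^{d2^d}$ by \eqref{eq:constants}. The events $E_F$ are decreasing and have equal probabilities. Viewing $\eta_e'$ as an excursion set of independent Gaussian variables, we deduce from Theorem~\ref{thm:fkg} that $\P[E_F]\leq\rho$ for every $F$.

It remains to find $F$ with $y+F\subset nv+\Lambda_{2n}$. Let $i$ be the direction of $e$. The vector $w:=y-nv$ satisfies $|w_i|\leq3n$, and $|w_j|\leq2n$ for $j\neq i$. Take the $F$ whose $i$-th coordinate has absolute value in $[n,2n]$ and whose signs are opposite to those of $w$, with either sign where $w$ vanishes. Then $w+F\subset\Lambda_{2n}$, which proves \eqref{eq:move}.

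\medskip
\textbf{Step 2:} \textit{Leaving an explored set.} Let $e=\{u,v\}$, let $U$ be a deterministic finite set that reaches $u$, and put $U^+:=U+\Lambda_K$. With $T$ as in \eqref{eq:move}, let $Z$ be the set of sites $z\in U^+\cap D_e$ from which there is a path to $T$, possibly of length zero, whose other sites all lie in $(\omega\cap D_e)\setminus U^+$. Consider the event
\[
G(U,e):=\{Z\cap\eta_e\neq\emptyset\}.
\]
It depends only on $\omega\setminus U^+$, $\eta_e$ and $\eta_e'$. The bridge around a site of $Z\cap\eta_e$ meets $U$. So on $G(U,e)$, the set $U$ is connected in $(\omega\cap D_e)\cup S_e$ to a seed of $S_e$ centered in $nv+\Lambda_{2n}$.

To bound the probability of this event, let $\zeta$ be an auxiliary Bernoulli set of density $\delta$. On any path of $\omega\cap D_e$ from $U$ to $T$, the last site in $U^+$ belongs to $Z$. Hence if $Z\subset\zeta$, there is no such path in $\omega\setminus\zeta$. Since $\omega(\ell)\preceq\omega\setminus\zeta$ by Lemma~\ref{lem:boxes}, \eqref{eq:move} gives $\E[\delta^{|Z|}]=\P[Z\subset\zeta]\leq\rho$. By Jensen's inequality,
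\begin{equation}\label{eq:G}
\P[G(U,e)^{\mathsf c}]=\E\big[(1-\delta)^{|Z|}\big]=\E\big[\delta^{\alpha|Z|}\big]\leq\rho^\alpha=\tfrac1{10}.
\end{equation}

\textbf{Step 3:} \textit{Exploration and Peierls' argument.} Fix $h\in\{2,d\}$ and $k\geq1$, and set
\[
H:=\Z^h\times\{0\}^{d-h},\qquad\Sigma:=nH+\Lambda_{5n},\qquad O:=\Sigma\cap\Lambda_{(k+1)n}.
\]
Then $D_e\cup S_e\subset\Sigma$ for every edge $e$ of $H$, and $O$ reaches every vertex of $H\cap\Lambda_k$. We try edges of $H$ one at a time. Once $e_1,\dots,e_i$ have been tried, where $i\geq0$, let $\cC_i$ be the set of sites connected to $O$ in
\[
O\cup(\omega\cap\Sigma)\cup S_{e_1}\cup\dots\cup S_{e_i}.
\]
If $\cC_i$ is infinite, stop. Otherwise let $e_{i+1}=\{u,v\}$ be the first untried edge of $H$, in a fixed enumeration, such that $\cC_i$ reaches $u$ but not $v$; stop if there is none. Say that $e_{i+1}$ \emph{fails} if $\cC_{i+1}$ does not reach $v$.

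For finite sets $U_0\subset\dots\subset U_i$, the event $\{\cC_0=U_0,\dots,\cC_i=U_i\}$ determines the edges $e_1,\dots,e_{i+1}$, and it depends only on $S_{e_1},\dots,S_{e_i}$ and $\omega\cap(U_i+\Lambda_1)$. The sites of $U_i+\Lambda_1$ are at distance more than $2r$ from those outside $U_i^+$, so this event is independent of $G(U_i,e_{i+1})$. By \eqref{eq:G}, each trial fails with conditional probability at most $1/10$ given the past. No edge is tried twice. Conditioning successively, we find that any $j$ prescribed edges are all tried and fail with probability at most $10^{-j}$.

Suppose that no infinite cluster of $\omega^*\cap\Sigma$ meets $O+\Lambda_1$. Then $\bigcup_i\cC_i$ is finite, so the exploration stops for lack of an edge to try. The vertices of $H$ reached at the end form a finite set containing $H\cap\Lambda_k$, and every edge of $H$ leaving this set has failed. Consider the $(2k+1)^{h-2}$ disjoint planes $\Z^2\times\{w\}\subset H$ that meet $\Lambda_k$. In each of them, some dual circuit surrounds $[-k,k]^2\times\{w\}$ and crosses only failed edges. Such a circuit has length $j\geq8k$, and a plane contains at most $j3^j$ of them with length $j$. A union bound and \eqref{eq:star} give
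\[
\P[\nlr{\omega(\ell')\cap\Sigma}{\Lambda_{(k+2)n}}{\infty}]\leq\Big(\sum_{j\geq8k}j\,3^j\,10^{-j}\Big)^{(2k+1)^{h-2}}\leq e^{-k^{h-1}}.
\]
For $h=2$, the set $\Sigma$ is the slab $\Z^2\times\{-5n,\dots,5n\}^{d-2}$, and letting $k\to\infty$ shows that $\omega(\ell')$ almost surely percolates in it. For $h=d$, we have $\Sigma=\Z^d$, and the estimate is the required bound on disconnection.
\end{proof}

\end{document}
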